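\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ns}{\mathrm{X}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An elementary route to the continuous model]{An elementary route to the continuous model for systems of complexity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11K70}
\keywords{Linear forms, Gowers norms, almost-periodicity, flag property}

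\begin{abstract}
A theorem of Candela and Szegedy expresses the limiting minimum density in $\Z_p$ of a linear pattern of complexity at most 2, such as a 4-term progression, as an infimum over functions on $\T^2$. We give a short self-contained proof of such a formula for every system of complexity at most 2. It uses no nilmanifolds and quotes no inverse theorem or regularity lemma. Our formula is exactly that of Candela and Szegedy for systems with the flag property, which include all translation-invariant systems. For other systems it involves a smaller subtorus. Some change is unavoidable there: we construct a system without the flag property for which the original formula is false.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The quantitative side of Szemer\'edi's theorem asks how few arithmetic progressions a set of given density can contain, and the question makes sense for any linear pattern. Let $\Psi=(\psi_1,\dots,\psi_t)$ be a system of linear forms $\Z^D\to\Z$, let $p$ be a prime, and put
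\[
S_\Psi(f:\Z_p)=\E_{n\in\Z_p^D}\prod_{i=1}^t f(\psi_i(n)),\qquad
m_\Psi(\alpha,\Z_p)=\inf_{\substack{f:\Z_p\to[0,1]\\ \E f\geq\alpha}}S_\Psi(f:\Z_p).
\]
For 3-term progressions, Croot \cite{Croot} proved that $m_\Psi(\alpha,\Z_p)$ converges as $p\to\infty$, and Sisask \cite{Sisask} showed that the limit is the analogous infimum on the circle $\T=\R/\Z$. Convergence for longer progressions is due to Candela and Sisask \cite{CSi}. Candela and Szegedy \cite{CSz} then described the limit for systems of complexity at most 2 by means of functions on $\T^2$.

The proof in \cite{CSz}, the only one known to us, rests on a periodic inverse theorem for the $U^3$ norm, on regularity and counting lemmas for nilsequences, and on a structure theorem for nilmanifolds of degree 2. Here we give a proof whose only ingredients are Parseval's identity, the singular value decomposition, and the approximation theorems of Dirichlet and Weierstrass.

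We write $e(x)=e^{2\pi ix}$, $e_p(x)=e(x/p)$, and $\cD$ for the closed unit disc in $\C$. Integrals, inner products and $L^q$ norms on compact groups refer to the Haar probability measure. The $U^3$ norm on $\Z_p$ is given by
\begin{equation}\label{eq:U3}
\|f\|_{U^3}^8=\E_{h\in\Z_p}\sum_{\xi\in\Z_p}\big|\E_{x\in\Z_p}\, e_p(\xi x)f(x+h)\overline{f(x)}\big|^4.
\end{equation}
As in \cite[Definition A.7]{CSz}, complexity means the true complexity of Gowers and Wolf \cite{GW}.

\begin{defn}[Complexity at most 2]\label{def:comp}
The system $\Psi$ has \emph{complexity at most 2} if for each $\epsilon>0$ there is $\delta>0$ such that $|S_\Psi(f:\Z_p)-S_\Psi(f':\Z_p)|\leq\epsilon$ whenever $p$ is prime and $f,f':\Z_p\to\cD$ satisfy $\|f-f'\|_{U^3}\leq\delta$.
\end{defn}

\noindent Let $V=\Psi(\R^D)\subseteq\R^t$, and let $V^2$ be the span of the coordinatewise products of two elements of $V$. For a rational subspace $Y$ of $\R^t$, let $\T_Y$ be its image in $\T^t$, which is a subtorus.

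\begin{defn}[Averages on the torus]\label{def:av}
For a bounded Borel function $F:\T^2\to\C$, let
\begin{align*}
S_\Psi(F:\ns_2)&=\int_{\T_V}\int_{\T_{V+V^2}}\ \prod_{i=1}^tF(x_i,y_i)\ud y\ud x,\\
S^*_\Psi(F)&=\int_{\T_V}\int_{\T_{V^2}}\ \prod_{i=1}^tF(x_i,y_i)\ud y\ud x.
\end{align*}
Let $m_\Psi(\alpha,\ns_2)$ and $m_\Psi^*(\alpha)$ be the respective infima over all Borel $F:\T^2\to[0,1]$ with $\int F\geq\alpha$.
\end{defn}

\noindent The first average is the one attached in \cite{CSz} to the filtered torus $\ns_2$ (see Appendix \ref{app}). The two averages are identical if $\Psi$ has the \emph{flag property}, that is, if $V\subseteq V^2$. This is so when $\Psi$ is translation-invariant, since then $(1,\dots,1)\in V$. It is also so when the squares $\psi_i^2$ are linearly independent, since then $V^2=\R^t$.

\begin{theorem}\label{thm:main}
Let $\Psi$ be any system of complexity at most 2, and let $\alpha\in[0,1]$. Then
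\begin{equation}\label{eq:main}
\lim_{p\to\infty}m_\Psi(\alpha,\Z_p)=m^*_\Psi(\alpha).
\end{equation}
In particular, if $\Psi$ has the flag property, then
\begin{equation}\label{eq:CSz}
\lim_{p\to\infty}m_\Psi(\alpha,\Z_p)=m_\Psi(\alpha,\ns_2).
\end{equation}
\end{theorem}

\begin{example}
For 4-term progressions, $V$ is spanned by $(1,1,1,1)$ and $(0,1,2,3)$, and $V^2$ is spanned by these vectors and $(0,0,1,3)$. We recover from \cite{CSz} that the limit is the infimum of
\[
\int_{\T^5}\ \prod_{i=0}^3F\Big(x_1+ix_2,\ y_1+iy_2+\tbinom i2y_3\Big)\ud x_1\ud x_2\ud y_1\ud y_2\ud y_3
\]
over $F:\T^2\to[0,1]$ with $\int F\geq\alpha$.
\end{example}

\noindent In \cite[Theorem 1.5]{CSz}, formula \eqref{eq:CSz} is stated without the flag hypothesis. Its proof depends, through \cite[Theorem 4.1]{CSi}, on the counting lemma of Green and Tao \cite{GT}. In 2020, following an observation of Altman, that lemma was found to require the flag property (see the revised version of \cite{GT}, and \cite{Altman}). We show that the problem affects the statement as well as the proof.

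\begin{proposition}\label{prop:counter}
There is a system $\Psi$ of complexity at most 2 for which $m^*_\Psi(9/10)<m_\Psi(9/10,\ns_2)$. For this system \eqref{eq:CSz} is false.
\end{proposition}

\noindent Thus \eqref{eq:CSz} cannot be proved in the generality in which it was stated. Theorem \ref{thm:main} gives it for all the systems to which the counting lemma applies, and gives a corrected formula, still on $\T^2$, for all the others.

The idea of the proof is that, after a dilation of $\Z_p$, every $f:\Z_p\to[0,1]$ is close in $U^3$ to a function of boundedly many expressions $v(n)e_p(bn^2)$ in which $v$ varies slowly. A slowly varying function is already a function on a circle, and the quadratic phases supply the second circle. In Section \ref{sec:transf} we reduce Theorem \ref{thm:main} to precise versions of these two claims, which we prove in Sections \ref{sec:reg} and \ref{sec:count}. Section \ref{sec:counter} contains the counterexample and is not needed for the theorem.

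Several steps adapt known ideas. The transference strategy is that of \cite{Croot,Sisask,CSz}, and dilating by Dirichlet's theorem is a familiar device in the linear case. The proof of our key Lemma \ref{lem:inv} starts with an argument of Gowers \cite[Proposition 6.1]{Gowers}. It ends with the pigeonhole argument of Croot and Sisask \cite{CrS}, with singular values in place of random sampling. The closest relative of that lemma known to us is the spectral approach to quadratic Fourier analysis of Szegedy \cite{Szegedy} and of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}. For the link between Weyl operators and the $U^3$ norm, see for instance \cite{CBADG}. The truncated iteration in Section \ref{sec:reg} comes from Trevisan, Tulsiani and Vadhan \cite{TTV}. The torus $\T_V\times\T_{V^2}$ appears in \cite{GT} and \cite[Example 2.2]{Altman} as an orbit closure.

\section{Transference between $\Z_p$ and the torus}\label{sec:transf}

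\noindent We obtain Theorem \ref{thm:main} from the following counterpart of \cite[Theorem 2.1]{CSz}.

\begin{theorem}[Transference]\label{thm:transf}
Let $\cL$ be a finite family of systems of complexity at most 2, let $\epsilon>0$, and let $p$ be sufficiently large in terms of $\cL$ and $\epsilon$.
\begin{enumerate}
\item[(i)] For each $f:\Z_p\to[0,1]$ there is a continuous $F:\T^2\to[0,1]$ such that
\begin{equation}\label{eq:transf}
|S_\Psi(f:\Z_p)-S^*_\Psi(F)|\leq\epsilon\quad\text{for all }\Psi\in\cL.
\end{equation}
\item[(ii)] For each Borel $F:\T^2\to[0,1]$ there is $f:\Z_p\to[0,1]$ satisfying \eqref{eq:transf}.
\end{enumerate}
\end{theorem}

\noindent A system of complexity at most 2 contains no zero form, as one sees by taking $f=1$ and $f'=1-1_{\{0\}}$ in Definition \ref{def:comp}. Hence each $(x_i,y_i)$ in Definition \ref{def:av} is uniformly distributed on $\T^2$, and for large $p$ each $\psi_i(n)$ is uniformly distributed on $\Z_p$. For functions bounded by 1, telescoping gives
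\begin{equation}\label{eq:L1}
\begin{split}
|S^*_\Psi(F)-S^*_\Psi(F')|&\leq t\|F-F'\|_1,\\
|S_\Psi(f:\Z_p)-S_\Psi(f':\Z_p)|&\leq t\|f-f'\|_1.
\end{split}
\end{equation}
In particular, a Borel function $\T^2\to[0,1]$ can be replaced by a continuous one at arbitrarily small cost.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:transf}]
Let $\cL$ consist of $\Psi$ and the single form $n\mapsto n$, whose average is the mean. A function of mean at least $\alpha$ on either group then transfers to a function of mean at least $\alpha-\epsilon$ on the other. If necessary, a convex combination with the constant 1 raises the mean to $\alpha$, and this moves the function by at most $\epsilon$ in $L^1$. By \eqref{eq:L1} we get $|m_\Psi(\alpha,\Z_p)-m_\Psi^*(\alpha)|\leq(t+1)\epsilon$ for all large $p$.
\end{proof}

\subsection{A reduction to slowly varying functions}\hfill

\noindent From here to the end of Section \ref{sec:count}, $p$ is a large prime tending to infinity. Objects may depend on $p$ unless they are said to be fixed.

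\begin{defn}[Slow function]
A function $v:\Z_p\to\cD$ is \emph{slow} if $\|v(\cdot+1)-v\|_2=o(1)$.
\end{defn}

\noindent Products and complex conjugates of slow functions are slow.

\begin{defn}[$\Theta$-pair]
Fix a positive integer $J$ and a continuous function $\Theta:\cD^J\to\C$. Functions $f:\Z_p\to\C$ and $F:\T^2\to\C$ form a \emph{$\Theta$-pair} if
\begin{align*}
f(n)&=\Theta\big(v_1(n)\,e_p(\mu k_1n^2),\ \dots,\ v_J(n)\,e_p(\mu k_Jn^2)\big),\\
F(x,y)&=\Theta\big(v_1(\lfloor px\rfloor)\,e(k_1y),\ \dots,\ v_J(\lfloor px\rfloor)\,e(k_Jy)\big)
\end{align*}
for some slow functions $v_j$, integers $k_j=o(p)$, and $\mu\in\Z_p\setminus\{0\}$.
\end{defn}

\begin{proposition}[Approximation]\label{prop:reg}
For each fixed $\delta\in(0,1)$ there is a fixed continuous function $\Theta:\cD^J\to[0,1]$ with the following property. For any $f:\Z_p\to[0,1]$ there are $d\in\Z_p\setminus\{0\}$ and a $\Theta$-pair $(f',F)$ such that $\|f(d\,\cdot)-f'\|_{U^3}\leq\delta$.
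\end{proposition}

\begin{proposition}[Counting]\label{prop:count}
If $(f,F)$ is a $\Theta$-pair and $\Psi$ is a fixed system of non-zero forms, then $S_\Psi(f:\Z_p)=S^*_\Psi(F)+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:transf} from these propositions]
(i) It suffices to treat an arbitrary sequence of functions $f$, one for each $p$. Choose $\delta$ so that Definition \ref{def:comp} holds with $\epsilon/2$ for all $\Psi\in\cL$, and apply Proposition \ref{prop:reg}. Dilation by $d$ does not change $S_\Psi(f:\Z_p)$, so Proposition \ref{prop:count} gives $|S_\Psi(f:\Z_p)-S_\Psi^*(F)|\leq\epsilon/2+o(1)$. Now make $F$ continuous using \eqref{eq:L1}.

(ii) The vectors $(S^*_\Psi(F))_{\Psi\in\cL}$ lie in the cube $[0,1]^{\cL}$, so by \eqref{eq:L1} they have a finite $\epsilon/2$-net coming from continuous functions. It is therefore enough to prove \eqref{eq:transf}, with error $o(1)$, for one fixed continuous $F$. Define $\Theta$ on $\cD^2$ by $\Theta(re(x),se(y))=rsF(x,y)$ for $r,s\in[0,1]$. Taking $v_1=e_p$, $v_2=1$, $k_1=0$ and $k_2=\mu=1$ shows that $F(n/p,n^2/p)$ and $F(\lfloor px\rfloor/p,y)$ form a $\Theta$-pair. The latter function tends uniformly to $F$, so we may take $f(n)=F(n/p,n^2/p)$.
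\end{proof}

\section{Approximation in the $U^3$ norm via almost-periodicity}\label{sec:reg}

\noindent In this section we prove Proposition \ref{prop:reg}. We begin with a compactness statement that is uniform in $p$.

\begin{lemma}\label{lem:compact}
For each $\epsilon>0$ there is $K(\epsilon)$ such that, for any $p$ and any functions $g_k:\Z_p\to\cD$ indexed by $k\in\Z_p$, the set
\[
\cB=\big\{\E_{k\in\Z_p}\,a(k)g_k\ \big|\ a:\Z_p\to\cD\big\}
\]
can be partitioned into at most $K(\epsilon)$ cells of $L^2$-diameter at most $\epsilon$.
\end{lemma}

\begin{proof}
The squares of the singular values of the operator $a\mapsto\E_k\,a(k)g_k$ on $L^2(\Z_p)$ sum to $\E_k\|g_k\|_2^2\leq1$. So at most $16/\epsilon^2$ singular values exceed $\epsilon/4$. Discarding the others, we see that $\cB$ lies within $\epsilon/4$ of the unit ball of a subspace of dimension at most $16/\epsilon^2$. Take an $\epsilon/4$-net of this ball, of size bounded in terms of $\epsilon$, and assign each element of $\cB$ to a nearest point of the net.
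\end{proof}

\noindent A \emph{Weyl operator} with \emph{shift} $h\in\Z_p$ and \emph{frequency} $\xi\in\Z_p$ is an operator of the form
\[
Wu(x)=\omega\, e_p(\xi x)\,u(x+h),\qquad|\omega|=1.
\]
These operators form a group of isometries of $L^2(\Z_p)$, and shifts and frequencies add under composition. We call $h$ an \emph{$\epsilon$-quasiperiod} of $u$ if $\|Wu-u\|_2\leq\epsilon$ for some Weyl operator $W$ with shift $h$.

The next lemma takes the place of the inverse theorem. It is important that the correlation $\eta$ does not depend on $\epsilon$.

\begin{lemma}\label{lem:inv}
Let $\delta,\epsilon>0$, and put $\eta=\delta^{32}/2$ and $\rho=\eta/K(\epsilon/3)^2$. Suppose that $g:\Z_p\to[-1,1]$ has $\|g\|_{U^3}\geq\delta$. Then there are $u:\Z_p\to\cD$ with $\langle u,g\rangle\geq\eta$, and $P\subseteq\Z_p$ with $|P|\geq\rho p$, such that every element of $P-P$ is an $\epsilon$-quasiperiod of $u$.
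\end{lemma}

\begin{proof}
For each $h$, choose a Weyl operator $W_h$ with shift $h$ that maximizes $|\langle W_hg,g\rangle|$. Let $\xi_h$ be its frequency, and choose its scalar $\omega_h$ so that $c_h:=\langle W_hg,g\rangle$ lies in $[0,1]$. Define $M(x,x+h)=c_h\omega_he_p(\xi_hx)$. By \eqref{eq:U3} and Parseval's identity,
\[
\delta^8\leq\E_h\,c_h^2=\E_{x,y}\,M(x,y)g(x)g(y).
\]
Two applications of the Cauchy--Schwarz inequality give
\[
2\eta=\delta^{32}\leq\E_{x,x',y,y'}\,M(x,y)M(x',y')\overline{M(x,y')}\,\overline{M(x',y)}.
\]
Substitute $y=x+h$, $y'=x+l$ and $x'=x+l-k$. The product has modulus at most $c_k$, and it depends on $x$ only through the factor $e_p((\xi_h+\xi_k-\xi_l-\xi_{h+k-l})x)$. Averaging over $x$ and then fixing a suitable $l$, we obtain
\[
\E_{h,k}\,G(h,k)\,c_k\geq2\eta,\qquad\text{where }G(h,k)=1_{\xi_h+\xi_k=\xi_l+\xi_{h+k-l}}.
\]
Now consider the $\cD$-valued functions
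\[
u_h=\E_k\,G(h,k)\,W_kg.
\]
The numbers $\langle u_h,g\rangle=\E_k\,G(h,k)c_k$ lie in $[0,1]$ and have mean at least $2\eta$. Hence $\langle u_h,g\rangle\geq\eta$ for at least $\eta p$ values of $h$.

Apply Lemma \ref{lem:compact} with $g_k=W_kg$ and with $\epsilon/3$ in place of $\epsilon$. Clearly $u_h\in\cB$. If $G(h,k)=1$, then $W_l^{-1}W_hW_k$ and $W_{h+k-l}$ have the same shift and the same frequency, so they differ by a scalar of modulus 1. Therefore $W_l^{-1}W_hu_h\in\cB$ as well. By the pigeonhole principle there is a set $P$ of at least $\rho p$ values of $h$ on which $\langle u_h,g\rangle\geq\eta$, and on which the cell of $u_h$ and the cell of $W_l^{-1}W_hu_h$ are both constant. Let $u$ be any one of the $u_h$ with $h\in P$. For all $h,h'\in P$ we have
\[
\|W_hu-W_{h'}u\|_2\leq\|u-u_h\|_2+\|W_hu_h-W_{h'}u_{h'}\|_2+\|u_{h'}-u\|_2\leq\epsilon.
\]
Since $W_{h'}^{-1}W_h$ is a Weyl operator with shift $h-h'$, the lemma follows.
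\end{proof}

\noindent We shall use Dirichlet's theorem in the following form: given reals $\theta_1,\dots,\theta_J$ and $N\geq1$, there is an integer $1\leq\lambda\leq N$ such that each $\lambda\theta_j$ is within $2N^{-1/J}$ of an integer.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $\eta=\delta^{32}/2$ and fix an integer $J>\eta^{-2}$. With $\tau(s)=\max(0,\min(s,1))$, define
\[
\Theta_0=0,\qquad\Theta_j(z_1,\dots,z_j)=\tau\big(\Theta_{j-1}(z_1,\dots,z_{j-1})+\eta\re z_j\big),
\]
and put $\Theta=\Theta_J$. Let $\epsilon=\epsilon(p)$ tend to 0 so slowly that the number $\rho$ in Lemma \ref{lem:inv} satisfies $\rho^Jp>1$ for large $p$.

\emph{Step 1: the approximant.} We choose $u_j:\Z_p\to\cD$ and $P_j\subseteq\Z_p$ for $j=1,\dots,J$ in turn, writing $f_j=\Theta_j(u_1,\dots,u_j)$. Let $g=f-f_{j-1}$. If $\|g\|_{U^3}\geq\delta$, take $u_j$ and $P_j$ from Lemma \ref{lem:inv}. Applying $\tau$ does not increase the distance to a point of $[0,1]$, so in this case
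\[
\|f-f_j\|_2^2\leq\|g-\eta\re u_j\|_2^2\leq\|f-f_{j-1}\|_2^2-\eta^2.
\]
Otherwise take $u_j=0$ and $P_j=\Z_p$, so that $f_j=f_{j-1}$. The first case cannot occur $J$ times, and once the second case occurs it persists. Hence $\|f-f_J\|_{U^3}<\delta$.

\emph{Step 2: a common quasiperiod.} Independent random translates of $P_1,\dots,P_J$ have an intersection of expected size at least $\rho^Jp>1$. So some $h\neq0$ lies in every $P_j-P_j$. For each $j$ there is then a Weyl operator with shift $h$, and frequency $\xi_j$ say, that moves $u_j$ by at most $\epsilon$. Put $b_j=-\xi_j/(2h)\in\Z_p$ and write $u_j(x)=w_j(x)e_p(b_jx^2)$. Since $\xi_jx+b_j(x+h)^2=b_jx^2+b_jh^2$, there is $\theta_j\in\R$ with $\|e(\theta_j)w_j(\cdot+h)-w_j\|_2\leq\epsilon$. By iteration,
\begin{equation}\label{eq:iter}
\|e(\lambda\theta_j)\,w_j(\cdot+\lambda h)-w_j\|_2\leq\lambda\epsilon\qquad(\lambda=1,2,\dots).
\end{equation}

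\emph{Step 3: dilation.} Dirichlet's theorem gives $1\leq\lambda\leq\min(\epsilon^{-1/2},p-1)$ with $e(\lambda\theta_j)=1+o(1)$ for all $j$. Put $d=\lambda h\neq0$. By \eqref{eq:iter}, the functions $v_j(n)=w_j(dn)$ are slow. A second application, to the numbers $b_jd^2/p$, gives $1\leq\lambda'\leq p-1$ and integers $k_j=o(p)$ with $k_j\equiv\lambda'b_jd^2\pmod p$. Let $\mu$ be the inverse of $\lambda'$ in $\Z_p$. Then $u_j(dn)=v_j(n)e_p(\mu k_jn^2)$, so $f'=f_J(d\,\cdot)$ is the first member of a $\Theta$-pair. Dilation preserves the $U^3$ norm, so Step 1 completes the proof.
\end{proof}

\section{Counting configurations for $\Theta$-pairs}\label{sec:count}

\noindent A vector $\kappa\in\Z^t$ is orthogonal to $V^2$ exactly when the symmetric bilinear form $\sum_i\kappa_i\psi_i(x)\psi_i(x')$ vanishes. Hence
\begin{equation}\label{eq:orth}
\int_{\T_{V^2}}e(\kappa\cdot y)\ud y=\begin{cases}1&\text{if }\sum_i\kappa_i\psi_i^2=0,\\0&\text{otherwise.}\end{cases}
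\end{equation}
Note also that $\Psi$ carries the Haar measure of $\T^D$ to that of $\T_V$.

\begin{proof}[Proof of Proposition \ref{prop:count}]
By uniform approximation we may assume that $\Theta$ is a fixed polynomial in the $z_j$ and $\overline{z_j}$. Each monomial contributes a term $w(n)e_p(\mu\kappa n^2)$ to $f$ and a term $w(\lfloor px\rfloor)e(\kappa y)$ to $F$, with the same slow function $w$ and the same integer $\kappa=o(p)$. After expanding both averages and using \eqref{eq:orth}, it remains to show that $A=B+o(1)$, where
\[
A=\E_{n\in\Z_p^D}\,e_p(\mu Q(n))\prod_{i}w_i(\psi_i(n)),\qquad
B=1_{Q=0}\int_{\T^D}\prod_{i}w_i(\lfloor p\psi_i(x)\rfloor)\ud x.
\]
Here $w_1,\dots,w_t$ are slow and $Q=\sum_i\kappa_i\psi_i^2$ with integers $\kappa_i=o(p)$. Each $\psi_i(n)$ is uniformly distributed, so for bounded integers $m_1,\dots,m_t$ we have
\begin{equation}\label{eq:shift}
\E_n\Big|\prod_iw_i(\psi_i(n)+m_i)-\prod_iw_i(\psi_i(n))\Big|\leq\sum_i|m_i|\,\|w_i(\cdot+1)-w_i\|_2=o(1).
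\end{equation}

Suppose that $Q=0$. Write $x=(n+r)/p$ with $n\in\{0,\dots,p-1\}^D$ and $r\in[0,1)^D$. Then $\lfloor p\psi_i(x)\rfloor=\psi_i(n)+\lfloor\psi_i(r)\rfloor$, and \eqref{eq:shift} gives $A=B+o(1)$.

Suppose that $Q\neq0$, so that $B=0$. We use van der Corput's shifting trick. Write $Q(n)=n\cdot Mn$ with $M$ a non-zero symmetric integer matrix. Its entries are $o(p)$, so some standard basis vector $z$ has $Mz\not\equiv0\pmod p$. Fix a positive integer $H$, and let $\phi_m(n)=e_p(\mu Q(n+mz))$ for $1\leq m\leq H$. These functions are orthonormal on $\Z_p^D$, because $\phi_m\overline{\phi_{m'}}$ is a constant multiple of $e_p(2\mu(m-m')\,n\cdot Mz)$. Replace $n$ by $n+mz$ in $A$, apply \eqref{eq:shift}, and average over $m$. This gives
\[
|A|\leq\big\|\E_{1\leq m\leq H}\,\phi_m\big\|_2+o(1)=H^{-1/2}+o(1).
\]
As $H$ is arbitrary, $A=o(1)$.
\end{proof}

\noindent This completes the proofs of Theorems \ref{thm:transf} and \ref{thm:main}.

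\section{On systems without the flag property -- a counterexample}\label{sec:counter}

\noindent To prove Proposition \ref{prop:counter} we combine many systems that all satisfy the same quadratic relation. A single function of $y$, modelled on an example of Gowers \cite{Gowers4}, lowers $S^*$ for all of them at once. On $\ns_2$, by contrast, no function can lower more than a small proportion of the averages appreciably. The reason is a ping-pong estimate like the one behind Kesten's bound for free groups \cite{Kesten}.

For $x\in\R^3$ put $\tilde x=(x_1,x_2,-x_3)$ and $q(x)=x\cdot\tilde x$. If $q(v)\neq0$, the reflection $R_v$ and its transpose are given by
\[
R_vx=x-\frac{2\,x\cdot\tilde v}{q(v)}\,v,\qquad R_v^T\xi=\xi-\frac{2\,\xi\cdot v}{q(v)}\,\tilde v.
\]
We have $R_v^2=I$ and $q\circ R_v=q$. Below, $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:refl}
For every $m$ there are $v_1,\dots,v_m\in(\Q\setminus\{0\})^3$ with $q(v_j)\neq0$ such that the matrices $R_j=R_{v_j}$ have no zero entry, and each non-zero $\xi\in\R^3$ satisfies $|R_j^T\xi|\leq|\xi|$ for at most two values of $j$.
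\end{lemma}

\begin{proof}
Take distinct $\theta_j\in(0,\pi/2)$ and let $a_j=(\cos\theta_j,\sin\theta_j,1)$. Any three of the $a_j$ are linearly independent. So there is $c>0$ such that each unit vector $\xi$ has $|\xi\cdot a_j|<c$ for at most two $j$. Let $v_j$ tend to $a_j$ through rational vectors with $q(v_j)\neq0$. Then $q(v_j)\to0$, so every entry of $R_j$ tends to infinity in modulus. If $|R_j^T\xi|\leq|\xi|=1$, then $|\xi\cdot v_j|\leq|q(v_j)|/|v_j|$. This forces $|\xi\cdot a_j|<c$ once $v_j$ is close enough to $a_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $\alpha=9/10$ and let $m$ be large. Take $R_1,\dots,R_m$ from Lemma \ref{lem:refl}, and let $N$ be a common denominator of their entries. Define systems of six forms on $\Z^3$ by
\[
\Psi_j(n)=N\big(2n_1,\ n_2,\ n_3,\ (R_jn)_1,\ (R_jn)_2,\ (R_jn)_3\big).
\]
Let $\Psi$ consist of $\Psi_1,\dots,\Psi_m$ in disjoint sets of variables. Its spaces $V$ and $V^2$ are the direct sums of the spaces $V_j$ and $V_j^2$ of the $\Psi_j$. So each of our three averages for $\Psi$ is the product of the corresponding averages for the $\Psi_j$.

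\emph{Complexity.} Since $R_j^{-1}=R_j$, the $2\times2$ minors of $R_j$ are, up to sign, its entries. So all minors of $R_j$ are non-zero, and any three of the forms $\psi_1,\dots,\psi_6$ in $\Psi_j$ are linearly independent. By the generalized von Neumann inequality (Appendix \ref{app}), each $\Psi_j$ has complexity at most 2, and hence so does $\Psi$.

\emph{The spaces $V_j^2$.} The identity $q\circ R_j=q$ says that $\sum_ir_i\psi_i^2=0$, where
\[
r=(1,4,-4,-4,-4,4).
\]
Any five of the squares are linearly independent. Indeed, given one of the five forms, split the other four into two pairs, and let $x,x'$ be non-zero vectors annihilated by the respective pairs. Then, among the five, $\psi_i(x)\psi_i(x')$ is non-zero precisely for the given form. It follows that $V_j^2=r^\perp$. On the plane $x\cdot\tilde v_j=0$ we have $R_jx=x$, and so $r\cdot\Psi_j(x)=-2Nx_1$. This does not vanish identically on that plane, as $v_j$ has no zero coordinate. Thus $V_j\not\subseteq r^\perp$, and $V_j+V_j^2=\R^6$.

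\emph{An upper bound for $m^*_\Psi(\alpha)$.} Let
\[
F(x,y)=\varphi(y)=\alpha+\tfrac1{20}(\cos2\pi y-\cos8\pi y).
\]
This function takes values in $[0,1]$ and has mean $\alpha$. By \eqref{eq:orth} we have $S^*_{\Psi_j}(F)=\sum_{k\in\Z}\prod_i\widehat\varphi(kr_i)=\alpha^6-2\cdot40^{-6}$. Hence
\begin{equation}\label{eq:upper}
m_\Psi^*(\alpha)\leq(\alpha^6-2\cdot40^{-6})^m.
\end{equation}

\emph{A lower bound for $m_\Psi(\alpha,\ns_2)$.} Let $F:\T^2\to[0,1]$ be any Borel function with mean $\beta\geq\alpha$, and put $s_j=S_{\Psi_j}(F:\ns_2)$. Define
\[
f(x)=\int_\T F(x,y)\ud y,
\]
and on $\T^3$ let $G(x)=f(2x_1)f(x_2)f(x_3)$ and $H(x)=f(x_1)f(x_2)f(x_3)$. Since $V_j+V_j^2=\R^6$, the variables $y_i$ in $s_j$ are independent, and so
\[
s_j=\int_{\T^3}G(Nx)H(NR_jx)\ud x=\beta^6+\sum_{\xi\in\Z^3\setminus\{0\}}\widehat H(\xi)\,\overline{\widehat G(R_j^T\xi)}.
\]
Here $\widehat G$ is taken to be zero outside $\Z^3$.

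Among the pairs $(j,\xi)$ with $\xi\neq0$ and $|R_j^T\xi|\leq|\xi|$, each value of $\xi$ occurs at most twice, and each value of $R_j^T\xi$ occurs at most $m$ times. By Cauchy--Schwarz and Parseval, the moduli of the corresponding terms sum to at most $\sqrt{2m}$. For the remaining pairs, $\xi'=R_j^T\xi$ satisfies $|R_j^T\xi'|<|\xi'|$, so the same bound holds with the roles of $\xi$ and $\xi'$ exchanged. Thus
\[
\sum_{j=1}^m|s_j-\beta^6|\leq2\sqrt{2m}.
\]
The inequality $\prod_iz_i\geq1-\sum_i(1-z_i)$, valid for $z_i\in[0,1]$, shows that $s_j$ and $\beta^6$ are at least $1-6(1-\beta)\geq2/5$. Hence $|\log s_j-\log\beta^6|\leq\frac52|s_j-\beta^6|$, and so $\prod_js_j\geq\beta^{6m}e^{-8\sqrt m}$. We conclude that
\[
m_\Psi(\alpha,\ns_2)\geq\alpha^{6m}e^{-8\sqrt m},
\]
which exceeds the bound in \eqref{eq:upper} when $m$ is large.
\end{proof}

\section{Final remarks}

\noindent One half of \eqref{eq:CSz} holds for every system of complexity at most 2, since $m_\Psi^*(\alpha)\leq m_\Psi(\alpha,\ns_2)$. To see this, let $F$ be continuous, and for a positive integer $k$ put $F_k(x,y)=F(x,y+kx)$. Then $F_k$ has the same mean as $F$, and $S_\Psi^*(F_k)\to S_\Psi(F:\ns_2)$ as $k\to\infty$. It suffices to check this limit for trigonometric polynomials. For these it holds because, for given $a,b\in\Z^t$ and large $k$, the conditions $a+kb\perp V$ and $b\perp V^2$ are together equivalent to $a\perp V$ and $b\perp V+V^2$.

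For the system in Section \ref{sec:counter}, $m_\Psi(\alpha,\ns_2)$ equals the corresponding infimum on the circle. So the limit on $\Z_p$ can be strictly smaller than the infimum on $\T$ for a system of complexity 2. An example of this was asked for in \cite[Remark 2.6]{CSz}. Our construction does not decide whether it happens for 4-term progressions \cite[Question 2.7]{CSz}.

Lemma \ref{lem:inv} is much weaker than the usual $U^3$ inverse theorem, as it does not describe how the frequency depends on the shift. It suffices here because only one non-zero shift is ever used. On $\Z_p$, a single Weyl operator with non-zero shift is conjugate, by a quadratic phase, to a scalar multiple of a translation. This is why the proof needs neither the Balog--Szemer\'edi--Gowers theorem nor Freiman's theorem.

\appendix
\section{Background on the definitions}\label{app}

\noindent We check that Definition \ref{def:av} reproduces the average on $\ns_2$ used in \cite{CSz}. There $\ns_2=\R^2/\Z^2$ carries the filtration $G_{(1)}=\R^2$, $G_{(2)}=\{0\}\times\R$, $G_{(3)}=\{0\}$. The average is taken over the image in $(\T^2)^t$ of the Leibman group \cite[Definitions 1.4, A.1 and A.6]{CSz}. This group is generated by the elements $(w_1g,\dots,w_tg)$ with $g\in G_{(i)}$ and $w\in\Psi^{[i]}$. Here $\Psi^{[1]}$ is generated by the columns $c_1,\dots,c_D$ of the matrix of $\Psi$, and $\Psi^{[2]}$ is generated by the vectors $c_a$, $c_ac_b$ ($a\neq b$) and $\binom{c_a}{2}$, with operations taken coordinatewise. The real spans of $\Psi^{[1]}$ and $\Psi^{[2]}$ are $V$ and $V+V^2$. So the Leibman group is $V\times(V+V^2)$, and its image is $\T_V\times\T_{V+V^2}$.

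The generalized von Neumann inequality of Green and Tao, used only in Section \ref{sec:counter}, is as follows (see \cite[Theorem 2.3]{GW}). Suppose that, for each $i$, the forms other than $\psi_i$ can be split into three classes, none of which has $\psi_i$ in its span. Then for all large $p$ and all $f_1,\dots,f_t:\Z_p\to[-1,1]$,
\[
\Big|\E_{n\in\Z_p^D}\prod_if_i(\psi_i(n))\Big|\leq\min_i\|f_i\|_{U^3}.
\]
Such a system has complexity at most 2. For large $p$ this follows by telescoping and taking real and imaginary parts. For each of the finitely many other $p$ it holds because $\|\cdot\|_{U^3}$ is a norm on a finite-dimensional space. The hypothesis is satisfied by six forms any three of which are independent, using classes of sizes 2, 2 and 1.

\end{document}
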